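\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Po}{Po}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Counting Defective Parking Functions on a Two-Way Street}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $m$ drivers picks one of $n$ spaces in a row. A driver whose space is taken turns left or right, according to a local and possibly random rule, and either takes the first free space in that direction or drives off the end. The number of drivers lost is the \emph{defect}. For the rule ``always turn right'', Cameron, Johannsen, Prellberg and Schweitzer found its exact distribution and a Rayleigh limit law.

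We extend both results to two-way rules. For a class of rules which includes tossing a coin of any bias and every reflection-symmetric rule, we give an explicit formula for the numbers lost at the two ends, in terms of Eulerian numbers of real order. We then find the limit law of the defect for every rule under which the proportion of right turns in a long block tends to a limit $p$. The law depends only on $p$. For $m=n$ it is that of a Rayleigh variable times an affine function of an independent Beta variable. Symmetric rules lose asymptotically two thirds as many drivers as the one-way rule, and the losses are divided between the ends according to the arcsine law. Finally, for $0<p<1$ the car park fills after $n+\Theta(\sqrt n)$ arrivals, and we determine the limit law of the filling time.
\end{abstract}

\section{Introduction}

A street has $n$ parking spaces and an exit at each end. One after another, $m$ drivers arrive at spaces chosen independently and uniformly at random. A driver who finds her space free parks there. Otherwise she turns left or right and takes the first free space that she meets; if she meets the exit first, she is lost. She might decide by tossing a coin, or head for the nearer end of the row of parked cars, or wander at random. How many drivers are lost, and at which end?

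If everyone turns right, this is the parking problem of Konheim and Weiss~\cite{KW}. Cameron, Johannsen, Prellberg and Schweitzer~\cite{CJPS} proved that in this case the number of sequences of choices which lose at least $k>m-n$ drivers is
\begin{equation}\label{eq:abel}
S(n,m,k)=\sum_{i=0}^{m-k}\binom mi (n-m+k)(n-m+k+i)^{i-1}(m-k-i)^{m-i},
\end{equation}
a formula which can also be derived from~\cite{PS}. They deduced that, for $m=n+\lfloor y\sqrt n\rfloor$ and $x>\max(y,0)$, the probability of losing at least $x\sqrt n$ drivers tends to $e^{-2x(x-y)}$. Panholzer~\cite{Panholzer} independently described the limiting distributions in detail. Later work treats spaces of larger capacity~\cite{Viola} and parking on trees~\cite{LP,CC}. In all of these models a blocked driver has only one way to go.

Two-way rules already appear at the end of~\cite{KW}, where it is observed that letting a coin choose the direction does not change the probability that everybody parks. The coin rule is studied further in~\cite{DHHRY,HRY}, a random walk rule in~\cite{HHMPSW}, and rules with bounded reversing in~\cite{Naples}. Nadeau~\cite{Nadeau} showed that the count $(n+1)^{n-1}$ of parking functions holds for every local, shift-invariant two-way rule. Marckert and Varin~\cite{MV} showed that on a circle the law of the occupied set does not depend on the rule. These invariance theorems concern situations in which no driver is lost. We know of no earlier formula or limit law for the defect under these rules.

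In this paper we supply both. Say that a rule has \emph{drift} $p$ if, among the drivers who arrive in a long block of parked cars, the expected proportion turning right tends to $p$. Call it \emph{linear} if this proportion is exactly $p$ for every block, and put $q=1-p$. For linear rules we derive a differential equation for a generating function, solve it, and extract the coefficients (Theorem~\ref{thm:exact}). The case $p=1$ gives back~\eqref{eq:abel}. The solution also shows that the losses are produced by a simple urn, stopped at an independent ``birthday'' time (Theorem~\ref{thm:urn}).

We then turn to arbitrary rules with drift $p$. Let $\Theta$ have the $\mathrm{Beta}(q,p)$ distribution and put
\[
C=\frac{q}{1+q}\,\Theta+\frac{p}{1+p}\,(1-\Theta).
\]
Theorem~\ref{thm:window} shows that, for $m=n+\lfloor y\sqrt n\rfloor$ and $x>\max(y,0)$, the defect $D$ satisfies
\begin{equation}\label{eq:tail}
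\lim_{n\to\infty}\Prob\big(D\ge x\sqrt n\big)
=\E\exp\Big(-\frac{x}{2C}\Big(\frac xC-2y\Big)\Big).
\end{equation}
For $p=1$ we have $C=1/2$, so the law of~\cite{CJPS} holds for every rule of drift $1$. For $p=1/2$ we have $C=1/3$, and the limit is $e^{-3x(3x-2y)/2}$. For $p\notin\{0,\frac12,1\}$ the factor $C$ is not constant.

The effect of the rule on the probability of a full car park is larger still. Under the one-way rule this probability tends to one only when $m/n\to\infty$~\cite{CJPS}. For $0<p<1$, an excess of order $\sqrt n$ is the threshold: if $m=n+\lfloor y\sqrt n\rfloor$ with $y>0$, then by Theorem~\ref{thm:fill}
\begin{equation}\label{eq:full}
\lim_{n\to\infty}\Prob(\text{all spaces are occupied})
=1-\E\exp\Big(-\frac{1-2C}{2C^2}\,y^2\Big).
\end{equation}
For symmetric rules this equals $1-e^{-3y^2/2}$. Theorem~\ref{thm:sub} covers the range $n-m\gg\sqrt n$.

We close the introduction by indicating why the invariance theorems cannot extend to positive defect. Pollak's argument, on which Nadeau's theorem rests, adds one space, bends the street into a circle, and uses rotation. To record losses, the added space must absorb any number of cars, and the symmetry is destroyed. For example, take $m=n=3$ and the coin rule. Two drivers are lost exactly when all three choose the same end space and the last two turn outwards. This has probability $(p^2+q^2)/27$, which depends on $p$. The absorbing space will nevertheless be useful in Section~\ref{sec:euler}.

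\section{A Functional Equation}\label{sec:equation}

A \emph{block} is a maximal interval of occupied spaces. A \emph{rule} consists of probabilities $p^-_{\ell,i}$, $p^+_{\ell,i}$ and $p_{\ell,i}$ for $1\le i\le\ell$, which do not depend on $n$ or $m$. A driver who chooses the $i$-th space of a block of length $\ell$ turns right with probability $p^-_{\ell,i}$ if the block contains space~$1$, with probability $p^+_{\ell,i}$ if it contains space~$n$ but not space~$1$, and with probability $p_{\ell,i}$ otherwise. If she does not turn right, she turns left. Put
\[
\rho_\ell=\sum_{i=1}^{\ell}p_{\ell,i},\qquad \lambda_\ell=\ell-\rho_\ell\qquad(\ell\ge0),
\]
and define $\rho^\pm_\ell$ and $\lambda^\pm_\ell$ in the same way. The rule has \emph{drift} $p$ if $\rho_\ell/\ell$, $\rho^-_\ell/\ell$ and $\rho^+_\ell/\ell$ all tend to $p$. It is \emph{linear} if $\rho_\ell=\rho^\pm_\ell=p\ell$ for all $\ell$. Throughout, $q=1-p$.

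The coin rule $p_{\ell,i}=p^\pm_{\ell,i}=p$ is linear. So is every \emph{symmetric} rule, meaning one with $p^\pm_{\ell,i}=p_{\ell,i}=1-p_{\ell,\ell+1-i}$; its drift is $1/2$. One symmetric rule is to head for the nearer end of the block, breaking ties with a fair coin. Another is $p_{\ell,i}=i/(\ell+1)$, which describes a driver who performs a simple random walk until she finds a free space or an exit (internal diffusion limited aggregation). A random walk biased to the right has drift~$1$ but is not linear. The same is true of the Naples rules of~\cite{Naples}, in which a driver reverses if there is a free space within a fixed distance behind her.

A \emph{history} records the choices and the turns of all drivers. Its \emph{weight} is the product of the probabilities of its turns, so the histories of $m$ drivers have total weight $n^m$. Let $\cp(n,m;a,b)$ be the total weight of those which lose $a$ drivers on the left and $b$ on the right, and let
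\[
\cp(n,m,k)=\sum_{a+b=k}\cp(n,m;a,b).
\]
For a deterministic rule these numbers count sequences of choices, and for the one-way rule $\cp(n,m,k)$ is the quantity studied in~\cite{CJPS}. Table~\ref{tab:values} gives some values for symmetric rules.

\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrr}
$n$ & $k=0$ & 1 & 2 & 3 & 4\\ \hline
1 & 1\\
2 & 3 & 1\\
3 & 16 & 21/2 & 1/2\\
4 & 125 & 117 & 55/4 & 1/4\\
5 & 1296 & 3045/2 & 583/2 & 119/8 & 1/8
\end{tabular}
\caption{The weights $\cp(n,n,k)$ for any symmetric rule.}\label{tab:values}
\end{table}

Drivers are lost only from the two end blocks, so we count these blocks separately.

\begin{definition}
For $n>\ell\ge0$ and $a\ge0$, let $(\ell+a)!\,A_{\ell,a}$ be the total weight of the histories of $\ell+a$ drivers after which exactly the first $\ell$ spaces are occupied. Define $B_{\ell,b}$ likewise, using the last $\ell$ spaces. Let $\ell!\,e_\ell$ be the total weight of the histories of $\ell$ drivers which fill a given interval of length $\ell$ containing neither $1$ nor~$n$.
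\end{definition}

None of these numbers depends on $n$. Terms with a negative index are zero. The next lemma uses the familiar decomposition according to the last car; see~\cite{DHHRY} for the coin rule without losses and~\cite{Contat} for trees. The value of $e_\ell$ is a case of Nadeau's theorem.

\begin{lemma}\label{lem:rec}
For every rule, $e_\ell=(\ell+1)^{\ell-1}/\ell!$ and $A_{0,0}=B_{0,0}=1$. Moreover,
\begin{align}
(\ell+a)A_{\ell,a}&=\lambda^-_\ell A_{\ell,a-1}+\sum_{i+j=\ell-1}(1+\rho^-_i+\lambda_j)\,A_{i,a}\,e_j,\label{eq:recA}\\
(\ell+b)B_{\ell,b}&=\rho^+_\ell B_{\ell,b-1}+\sum_{i+j=\ell-1}(1+\lambda^+_i+\rho_j)\,B_{i,b}\,e_j.\notag
\end{align}
\end{lemma}

\begin{proof}
A space which is still free has never been chosen or reached by anyone. Hence a history is an arbitrary interleaving of histories on the intervals between the free spaces, and its weight is the product of their weights.

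Consider the last driver in a history counted by $A_{\ell,a}$. If she is lost, the first $\ell$ spaces were already occupied, and her possible moves have total weight $\lambda^-_\ell$. Otherwise she parks at some space $i+1$, between an end block of length $i$ and an interior block of length $j=\ell-1-i$, either of which may be empty. She gets there by choosing that space, by turning right in the first block, or by turning left in the second. These moves have total weight $1+\rho^-_i+\lambda_j$, and the histories of the earlier drivers have total weight $(\ell+a-1)!\,A_{i,a}e_j$. This proves~\eqref{eq:recA}, and the recursion for $B$ is its mirror image.

The same argument gives $\ell e_\ell=\sum_{i+j=\ell-1}(1+\rho_i+\lambda_j)e_ie_j$. Exchanging $i$ and $j$ in the term with $\lambda_j$ turns this into $\ell e_\ell=\sum_{i+j=\ell-1}(1+i)e_ie_j$. So $e_\ell$ does not depend on the rule, and $\ell!\,e_\ell$ is the number $(\ell+1)^{\ell-1}$ of ordinary parking functions.
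\end{proof}

Let $T=T(v)$ be the tree function, the power series with $T=ve^T$. By Lagrange inversion,
\begin{equation}\label{eq:lagrange}
[v^h]\,e^{cT}=\frac{c\,(c+h)^{h-1}}{h!}\qquad(c>0,\ h\ge0).
\end{equation}
In particular $\sum_\ell e_\ell v^\ell=e^T$. Put $A(v,x)=\sum A_{\ell,a}v^\ell x^a$ and $B(v,z)=\sum B_{\ell,b}v^\ell z^b$.

\begin{lemma}\label{lem:product}
Suppose that the number $r=n-m+a+b$ of free spaces is at least $1$. Then
\[
\cp(n,m;a,b)=m!\,[v^{n-r}x^az^b]\;A(v,x)\,e^{(r-1)T}\,B(v,z).
\]
The histories whose end blocks have lengths $\ell,\ell'\ge0$ contribute $m!\,A_{\ell,a}B_{\ell',b}\,[v^{n-r-\ell-\ell'}]e^{(r-1)T}$.
\end{lemma}

\begin{proof}
The free spaces cut the street into two end blocks and $r-1$ interior blocks, some of which may be empty. Interleave their histories as in the previous proof.
\end{proof}

\begin{lemma}\label{lem:pde}
For a linear rule, regard $A$ as a power series in $T$ and $x$ by means of $v=Te^{-T}$. Then $A$ has constant term $1$ and satisfies
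\[
\mathcal DA=T(1-pT)\,A,\qquad\text{where}\quad
\mathcal D=T(1-pT-qx)\,\partial_T+x(1-T)\,\partial_x .
\]
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:recA} by $v^\ell x^a$ and sum. Since $ve^T=T$ and $v\partial_v=\frac{T}{1-T}\partial_T$, we obtain
\[
v\partial_vA+x\partial_xA=qx\,v\partial_vA+TA+pT\,v\partial_vA+\frac{qT^2}{1-T}\,A .
\]
Now multiply by $1-T$.
\end{proof}

\section{An Explicit Formula}\label{sec:formula}

In this section and the next, the rule is linear. The equation of Lemma~\ref{lem:pde} is solved by the following array.

\begin{definition}
Let $w_q(0,0)=1$, and for $a,j\ge0$ with $a+j>0$ let
\begin{equation}\label{eq:w}
(a+j)\,w_q(a,j)=q(j+1)\,w_q(a-1,j)+\big(a+(1-q)(j-1)\big)\,w_q(a,j-1).
\end{equation}
Put
\[
W_q(T,x)=\sum_{a,j\ge0}w_q(a,j)\,x^aT^j,\qquad
\widehat w_q(a,j)=\sum_{i=0}^a\frac{(-q)^i}{i!}\,w_q(a-i,j).
\]
\end{definition}

\begin{lemma}\label{lem:solution}
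We have $A(v,x)=e^{T-qx}\,W_q(T,x)$ and $B(v,z)=e^{T-pz}\,W_p(T,z)$.
\end{lemma}

\begin{proof}
Write $A=e^{T-qx}W$. Since $\mathcal D(T-qx)=T(1-pT)-qx$, Lemma~\ref{lem:pde} becomes $\mathcal DW=qxW$. If $w(a,j)$ is the coefficient of $x^aT^j$ in $W$, this says that
\[
(a+j)w(a,j)-p(j-1)w(a,j-1)-qj\,w(a-1,j)-a\,w(a,j-1)=q\,w(a-1,j),
\]
which is~\eqref{eq:w}. Also $w(0,0)=1$. Exchanging left and right gives the formula for $B$.
\end{proof}

\begin{theorem}\label{thm:exact}
For a linear rule with drift $p$, and for $a,b\ge0$ with $a+b>m-n$,
\[
\cp(n,m;a,b)=\sum_{j,j'}\widehat w_q(a,j)\,\widehat w_p(b,j')\,
\frac{m!}{(m-N)!}\,(n+1-m+N)\,(n+1)^{m-N-1},
\]
where $N=a+b+j+j'$ and the sum is over all $j,j'\ge0$ with $N\le m$. If $m\ge n$, the one remaining value of the defect has weight $\cp(n,m,m-n)=n^m-\sum_{k>m-n}\cp(n,m,k)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:product} and~\ref{lem:solution},
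\[
\cp(n,m;a,b)=m!\sum_{j,j'\ge0}\widehat w_q(a,j)\,\widehat w_p(b,j')\,[v^{m-a-b}]\,T^{j+j'}e^{(r+1)T}.
\]
Since $T=ve^T$ and $j+j'+r+1=n+1-m+N$, the last factor is $[v^{m-N}]e^{(n+1-m+N)T}$. Apply~\eqref{eq:lagrange}. The final statement holds because the defect is at least $m-n$.
\end{proof}

To see~\eqref{eq:abel} as a special case, take $p=1$. Then $W_0=1$. As noted in the next section, $W_1$ is the generating function of the ordinary Eulerian numbers, so $W_1(T,z)=(z-T)/(ze^{T-z}-T)$ by Euler's formula. Therefore
\[
\cp(n,m,k)=m!\,[v^{m-k}z^k]\;\frac{e^{rT}-(v/z)\,e^{(r+1)T}}{1-(v/z)\,e^z}.
\]
Expanding the denominator in powers of $v$ and using~\eqref{eq:lagrange}, the two terms give $S(n,m,k)-S(n,m,k+1)$. This is the main theorem of~\cite{CJPS}.

\section{Eulerian Numbers and an Urn}\label{sec:euler}

The Eulerian numbers of order $\nu$ are defined by $E_\nu(0,j)=\mathbf 1_{\{j=0\}}$ and
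\[
E_\nu(N,j)=(j+1)\,E_\nu(N-1,j)+\big(\nu(N-1)+1-j\big)\,E_\nu(N-1,j-1).
\]
For $\nu=1$ they count permutations by descents, and for $\nu=2$ they are the second-order Eulerian numbers, which arise from Stirling permutations~\cite{GS}. For larger integers $\nu$ and the associated urn models, see~\cite{JKP}. Comparison with~\eqref{eq:w} shows that
\[
w_q(a,j)=\frac{q^{a+j}}{(a+j)!}\,E_{1/q}(a+j,j)\qquad(q>0).
\]
Thus the one-way rule corresponds to order $1$, and symmetric rules to order $2$.

The two ends can be combined in a single urn. Its state is a vector $(a,j,b,j')$, initially zero. At step $N+1$ one coordinate is increased by $1$, the four probabilities being
\[
\frac{q(j+1)}{N+1},\qquad \frac{a+pj}{N+1},\qquad \frac{p(j'+1)}{N+1},\qquad \frac{b+qj'}{N+1}.
\]
These sum to one because $a+j+b+j'=N$. By~\eqref{eq:w}, the product $w_q(a,j)w_p(b,j')$ satisfies the forward equation of this chain. So the state $(a_N,j_N,b_N,j'_N)$ after $N$ steps has the law
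\begin{equation}\label{eq:urnlaw}
\Prob\big((a_N,j_N,b_N,j'_N)=(a,j,b,j')\big)=w_q(a,j)\,w_p(b,j')\qquad(a+j+b+j'=N).
\end{equation}

Let $X=(X^-,X^+)$ be the numbers of drivers lost on the left and on the right, and let $D=X^-+X^+$. The alternating signs in Theorem~\ref{thm:exact} disappear if we add Pollak's extra space. Let each driver choose uniformly among $n+1$ spaces. A driver who chooses the extra one is lost at once, on the left with probability $q$ and on the right with probability $p$. Write $\widetilde X$ for the losses in this model, and put
\[
\Omega_N=\frac{m(m-1)\cdots(m-N+1)}{(n+1)^N}.
\]

\begin{theorem}\label{thm:urn}
For a linear rule and $a+b>m-n$,
\[
\Prob\big(\widetilde X=(a,b)\big)=\sum_{N\ge0}(\Omega_N-\Omega_{N+1})\,\Prob\big((a_N,b_N)=(a,b)\big).
\]
In particular, if $m\le n$, then $\widetilde X$ has the law of $(a_\tau,b_\tau)$, where $\tau$ is independent of the urn and $\Prob(\tau\ge N)=\Omega_N$.
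\end{theorem}

\begin{proof}
The drivers who choose the extra space do not change $r$, and interleaving them with the others multiplies the generating function of Lemma~\ref{lem:product} by $e^{qx+pz}$. This replaces $\widehat w$ by $w$ in Theorem~\ref{thm:exact}. Divide by $(n+1)^m$, and use~\eqref{eq:urnlaw} together with
\[
\Omega_N-\Omega_{N+1}=\Omega_N\,\frac{n+1-m+N}{n+1}.
\]
If $m\le n$, both sides of the identity are probability distributions in $(a,b)$. They agree except possibly at $(0,0)$, and hence everywhere.
\end{proof}

For $m=n$, the number $\Omega_N$ is the probability that $N+1$ people have distinct birthdays in a year of $n+1$ days. For the one-way rule, the theorem says that the defect in the extended model is distributed as the number of ascending runs in a random permutation of length $\tau$.

The extra space changes the losses very little. Let $I$ be binomial with parameters $m$ and $1/(n+1)$, independent of the original process. Then $\widetilde X$ is distributed as the losses among the first $m-I$ drivers, plus $I$ further losses. So we may couple the two models in such a way that
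\begin{equation}\label{eq:extra}
\E\,\|\widetilde X-X\|_1\le 2m/(n+1).
\end{equation}

Let $\Theta$ have density proportional to $\theta^{q-1}(1-\theta)^{p-1}$ on $(0,1)$, with $\Theta=q$ if $q\in\{0,1\}$. Put
\[
V=\Big(\frac q{1+q}\,\Theta,\ \frac p{1+p}\,(1-\Theta)\Big).
\]
The sum of the coordinates of $V$ is the variable $C$ of the introduction, and $0<C\le 1/2$.

\begin{lemma}\label{lem:lln}
As $N\to\infty$, the vector $(a_N,b_N)/N$ converges in distribution to $V$.
\end{lemma}

\begin{proof}
The sum $a_N+j_N$ increases with probability $(q+a_N+j_N)/(N+1)$. It is therefore a P\'olya urn with initial weights $q$ and $p$, and $(a_N+j_N)/N$ converges almost surely to a variable distributed as $\Theta$.

Let $\delta_N=a_N-qj_N$. Its increment is at most $1$ in absolute value and has conditional mean $q(1-\delta_N)/(N+1)$. Since $\delta_N(1-\delta_N)\le1/4$, it follows that $\E\delta_{N+1}^2\le\E\delta_N^2+2$. Hence $\delta_N/N\to0$ in probability. Now use $(1+q)a_N=q(a_N+j_N)+\delta_N$. The same argument applies to $b_N$, with $b_N+j'_N=N-(a_N+j_N)$.
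\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

We now drop the assumption that the rule is linear. Let $\xi$ be a standard exponential variable independent of $\Theta$, and for $y\in\mathbb R$ put
\[
R_y=y+\sqrt{y^2+2\xi}.
\]
Then $\Prob(R_y>x)=e^{xy-x^2/2}$ for $x\ge\max(0,2y)$. We write $\Rightarrow$ for convergence in distribution, and $K$ for constants which may change from one use to the next.

\begin{theorem}\label{thm:window}
Fix a rule with drift $p\in[0,1]$. Let $n\to\infty$ with $(m-n)/\sqrt n\to y\in\mathbb R$. Then
\[
D/\sqrt n\ \Rightarrow\ \max(y,\,CR_y),
\]
with convergence of all moments. In particular, \eqref{eq:tail} holds. If $y\le0$, then moreover
\[
(X^-,X^+)/\sqrt n\ \Rightarrow\ R_yV .
\]
\end{theorem}

For linear rules this will follow from the urn. To reach the other rules, we let the drivers arrive in Poisson streams, as is usual in the analysis of linear probing (see, for example,~\cite{Viola}). Each end block then becomes a Markov chain. The point is that the finite car park has a density with respect to these chains which does not depend on the rule.

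For $0\le t<1$ and $j\ge0$, let $\pi_t(j)=e_j\,t^je^{-t(j+1)}$. This is the Borel distribution of $j+1$, whose moments are
\begin{equation}\label{eq:borel}
\sum_j\pi_t(j)=1,\qquad \sum_j(j+1)\pi_t(j)=\frac1{1-t},\qquad \sum_j(j+1)^2\pi_t(j)=\frac1{(1-t)^3}.
\end{equation}
Let $(L^-_t,U^-_t)_{0\le t<1}$ be the Markov chain which starts at $(0,0)$ and jumps from $(\ell,a)$
\[
\begin{array}{ll}
\text{to }(\ell,a+1)&\text{at rate }\lambda^-_\ell,\\[2pt]
\text{to }(\ell+j+1,a)&\text{at rate }(1+\rho^-_\ell+\lambda_j)\,\pi_t(j)\qquad(j\ge0).
\end{array}
\]
Let $(L^+_t,U^+_t)$ be an independent chain with the mirror rates $\rho^+_\ell$ and $(1+\lambda^+_\ell+\rho_j)\pi_t(j)$.

By~\eqref{eq:borel}, the mean rate of growth of $L^\pm_t$ in state $\ell$ is at most
\[
\sum_j(\ell+j+1)(j+1)\pi_t(j)=\frac{\ell}{1-t}+\frac1{(1-t)^3}.
\]
Hence $(1-t)L^\pm_t-(1-t)^{-1}$, stopped when $L^\pm$ first exceeds a given level, is a supermartingale. Letting the level tend to infinity shows that the chains do not explode before time $1$, and gives the first of the bounds
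\begin{equation}\label{eq:moments}
\E L^\pm_t\le(1-t)^{-2},\qquad \E U^\pm_t\le(1-t)^{-1}.
\end{equation}
The second follows because $U^\pm$ increases at rate at most $L^\pm$.

Write $\Po(\mu;h)=e^{-\mu}\mu^h/h!$.

\begin{lemma}\label{lem:density}
Let $0<t<1$. Given $\ell,a,\ell',b\ge0$, put
\[
r=n-m+a+b,\qquad M=n-1-\ell-\ell',\qquad h=M-r+1,
\]
and define
\[
g=\frac{r-1}{(1-t)M}\cdot\frac{\Po(tM;h)}{\Po(tn;m)}\quad\text{if } r\ge2\text{ and }h\ge0,\qquad g=0\quad\text{otherwise}.
\]
If $r\ge2$ then, for every rule, the probability that $X=(a,b)$ and the end blocks have lengths $\ell$ and $\ell'$ is
\[
g\cdot\Prob\big((L^-_t,U^-_t,L^+_t,U^+_t)=(\ell,a,\ell',b)\big).
\]
\end{lemma}

\begin{proof}
Put $Z^-(t)=\exp\big(-t-\int_0^t\sum_j\lambda_j\pi_s(j)\,ds\big)$. We claim that
\begin{equation}\label{eq:chainlaw}
\Prob(L^-_t=\ell,\ U^-_t=a)=Z^-(t)\,A_{\ell,a}\,t^{\ell+a}e^{-t\ell}.
\end{equation}
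Call the right side $P_t(\ell,a)$. Differentiating and using~\eqref{eq:recA} gives
\begin{align*}
\frac{d}{dt}P_t(\ell,a)={}&\lambda^-_\ell P_t(\ell,a-1)+\sum_{i+j=\ell-1}(1+\rho^-_i+\lambda_j)\pi_t(j)P_t(i,a)\\
&-\Big(\ell+1+\sum_j\lambda_j\pi_t(j)\Big)P_t(\ell,a).
\end{align*}
These are the forward equations of the chain. They are triangular, and the initial values agree, so~\eqref{eq:chainlaw} holds. The same formula holds at the right end, with $B$ in place of $A$ and with $Z^+$ defined using $\rho_j$. Since $\lambda_j+\rho_j=j$, we get from~\eqref{eq:borel} that
\begin{equation}\label{eq:ZZ}
Z^-(t)Z^+(t)=(1-t)e^{-t}.
\end{equation}

By Lemma~\ref{lem:product} and~\eqref{eq:lagrange}, the probability in the statement is zero if $h<0$, and otherwise equals
\[
\frac{m!}{n^m}\,A_{\ell,a}B_{\ell',b}\,\frac{(r-1)M^{h-1}}{h!}.
\]
Substitute~\eqref{eq:chainlaw} and~\eqref{eq:ZZ}, and use $\ell+\ell'+a+b=m-h$ and $\ell+\ell'+1=n-M$.
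\end{proof}

\begin{lemma}\label{lem:coupling}
Let $(L,U)$ be one of the two chains of a rule with drift $p$, and let $(L^*,U^*)$ be the corresponding chain of a linear rule with drift $p$. They can be coupled so that
\[
(1-t)^2\,\E|L_t-L^*_t|+(1-t)\,\E|U_t-U^*_t|\to0\qquad\text{as }t\to1.
\]
\end{lemma}

\begin{proof}
We treat the left end. For each possible increment, let the chains jump together at the smaller of their two rates, and let the faster one jump alone at the difference of the rates. Fix $\eta>0$, and choose $K$ such that $|\rho^-_\ell-p\ell|$ and $|\rho_\ell-p\ell|$ are at most $\eta\ell+K$ for all~$\ell$. The rates of growth by $j+1$ then differ by at most
\[
\big(|L_t-L^*_t|+\eta L_t+\eta j+2K\big)\,\pi_t(j).
\]
By~\eqref{eq:borel} and~\eqref{eq:moments}, the function $d(t)=\E|L_t-L^*_t|$ is locally bounded and satisfies
\[
d(t)\le\int_0^t\Big(\frac{d(s)+2K}{1-s}+\frac{2\eta}{(1-s)^3}\Big)\,ds .
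\]
Gronwall's inequality gives $d(t)\le2\eta(1-t)^{-2}+2K(1-t)^{-1}$. The rates at which $U$ and $U^*$ increase differ by at most $|L_t-L^*_t|+\eta L_t+K$. Integrating, we find
\[
\E|U_t-U^*_t|\le\frac{3\eta}{1-t}+3K\log\frac1{1-t}.
\]
Let $t\to1$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $\phi$ be a continuous function on $[0,\infty)^2$ whose support is a compact subset of $H=\{(\alpha,\beta)\in[0,\infty)^2:\alpha+\beta>y\}$. The main task is to show that
\begin{equation}\label{eq:vague}
\E\,\phi(X/\sqrt n)\to\E\,\phi(R_yV).
\end{equation}

\emph{Linear rules.} By~\eqref{eq:extra} we may replace $X$ by $\widetilde X$. For large $n$, the value $\phi((a,b)/\sqrt n)$ vanishes unless $a+b>m-n$. So Theorem~\ref{thm:urn} gives
\[
\E\,\phi(\widetilde X/\sqrt n)=\sum_{N\ge0}(\Omega_N-\Omega_{N+1})\,\E\,\phi\big((a_N,b_N)/\sqrt n\big).
\]
Write the sum as an integral over $x>0$, with $N=\lfloor x\sqrt n\rfloor$. For fixed $x$ we have $\Omega_N\to e^{xy-x^2/2}$, and hence
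\[
\sqrt n\,(\Omega_N-\Omega_{N+1})\to(x-y)\,e^{xy-x^2/2}.
\]
The inequality $\Omega_N\le\exp\sum_{i<N}\frac{m-n-1-i}{n+1}$ shows that the left side is at most $Ke^{-x^2/8}$ in absolute value. By Lemma~\ref{lem:lln} and dominated convergence, the sum tends to
\[
\int_0^\infty(x-y)\,e^{xy-x^2/2}\,\E\,\phi(xV)\,dx.
\]
Since $C\le1/2$, we have $\phi(xV)=0$ for $0<x\le2y$. The integral is therefore $\E\,\phi(R_yV)$.

\emph{General rules.} Apply Lemma~\ref{lem:density} with $t=1-1/\sqrt n$. Put $\gamma=(r-1)/\sqrt n$ and $\mu=M/n\le1$, so that $tM-h=(\gamma-\mu)\sqrt n$. There is a $\delta>0$ such that, for large $n$, we have $\delta\le\gamma\le1/\delta$ whenever $\phi((a,b)/\sqrt n)\ne0$. We claim that, uniformly for such $\gamma$ and all $\mu\le1$,
\[
g=G(\gamma,\mu)+o(1),\qquad\text{where}\quad
G(\gamma,\mu)=\frac{\gamma}{\mu^{3/2}}\exp\Big(\frac{(1+y)^2}2-\frac{(\gamma-\mu)^2}{2\mu}\Big)
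\]
for $\mu>0$, and $G=0$ for $\mu\le0$.

For $\mu\le0$ both sides vanish. For $\mu$ bounded away from zero, the claim is the local limit theorem for the Poisson distribution. For $0<\mu\le\delta/2$ we use the bound
\[
\Po(s;h)\le Ks^{-1/2}e^{-(s-h)^2/(4s)}\qquad(0\le h\le s),
\]
which follows from Stirling's formula. It shows that $g\le K\mu^{-3/2}e^{-\delta^2/(16\mu)}$, and the same bound holds for $G$. Since this bound tends to zero with $\mu$, the claim follows.

Define $\Psi(s,\alpha,\beta)=\phi(\alpha,\beta)\,G(\alpha+\beta-y,1-s)$. This function is continuous with compact support in $[0,\infty)^3$, and we have shown that
\[
\E\,\phi(X/\sqrt n)=\E\,\Psi\Big(\frac{L^-_t+L^+_t}{n},\frac{U^-_t}{\sqrt n},\frac{U^+_t}{\sqrt n}\Big)+o(1).
\]
The function $\Psi$ does not depend on the rule. By Lemma~\ref{lem:coupling}, the right side changes by $o(1)$ if the rule is replaced by a linear rule with the same drift. So~\eqref{eq:vague} holds in general.

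\emph{Tightness.} Let $Q(\ell)$ be the number of drivers who choose one of the first $\ell$ spaces, and let $\Delta=\max_\ell|Q(\ell)-m\ell/n|$. If the car park is not full and the end blocks have lengths $\ell$ and $\ell'$, then $X^-=Q(\ell)-\ell$ and $X^+=m-Q(n-\ell')-\ell'$. If it is full, then $D=m-n$. In both cases
\[
m-n\le D\le2\Delta+\max(m-n,0).
\]
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW} states that $\Prob(\Delta>x\sqrt m)\le Ke^{-2x^2}$ with an absolute constant $K$. Hence every moment of $D/\sqrt n$ is bounded.

Any subsequential limit law of $D/\sqrt n$ is thus a probability measure on $[y,\infty)$. By~\eqref{eq:vague}, it agrees on $(y,\infty)$ with the law of $CR_y$. So it is the law of $\max(y,CR_y)$, and the moments converge. If $y\le0$, then $R_yV\in H$ almost surely, and~\eqref{eq:vague} implies $X/\sqrt n\Rightarrow R_yV$.
\end{proof}

When there are as many drivers as spaces, the theorem allows us to compare rules directly. We use $\E R_0=\sqrt{\pi/2}$ and $\E C=\frac{q^2}{1+q}+\frac{p^2}{1+p}=\frac{1-pq}{2+pq}$.

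\begin{corollary}
For $m=n$ and a rule with drift $p$,
\[
\E D\sim\frac{1-pq}{2+pq}\,\sqrt{\frac{\pi n}2}.
\]
The first factor takes its largest value $1/2$ at $p\in\{0,1\}$ and its smallest value $1/3$ at $p=1/2$. For $p=1/2$ and $x>0$ we have $\Prob(D\ge x\sqrt n)\to e^{-9x^2/2}$. In this case $X^-/D$ converges to the arcsine law and is asymptotically independent of $D/\sqrt n$.
\end{corollary}

Next, let drivers keep arriving, and let $F_n$ be the number who have arrived when the last free space is taken.

\begin{theorem}\label{thm:fill}
For a rule with drift $p\in(0,1)$,
\[
\frac{F_n-n}{\sqrt n}\ \Rightarrow\ Y=C\sqrt{\frac{2\xi}{1-2C}}.
\]
In particular, \eqref{eq:full} holds.
\end{theorem}

\begin{proof}
Here $C<1/2$. Fix $y>0$ and put $m=n+\lfloor y\sqrt n\rfloor$. The inequality $CR_y>y$ is equivalent to $2\xi>y^2(1-2C)/C^2$, that is, to $Y>y$. By Theorem~\ref{thm:window}, the number $r=n-m+D$ of free spaces satisfies $r/\sqrt n\Rightarrow\max(0,CR_y-y)$. Hence
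\[
\liminf_{n\to\infty}\Prob(F_n>m)\ge\Prob(Y>y).
\]

For the other direction, fix $c$ with $0<2c<\min(p,q)$. While the car park is not full, its end blocks have lengths with $\ell+\ell'<n$, and the next driver is lost with probability $(\lambda^-_\ell+\rho^+_{\ell'})/n$. For large $n$ this is at most $1-2c$, uniformly in $\ell$ and $\ell'$. Let $\delta>0$. By comparison with a binomial variable, with probability tending to one the next $\lfloor\delta\sqrt n\rfloor$ drivers either fill the car park or take at least $c\delta\sqrt n$ spaces. Therefore
\[
\limsup_{n\to\infty}\Prob(F_n>m+\delta\sqrt n)\le\limsup_{n\to\infty}\Prob(r\ge c\delta\sqrt n)\le\Prob(Y>y).
\]
Since $y$ and $\delta$ are arbitrary and $Y$ is positive with a continuous distribution, the theorem follows.
\end{proof}

Thus, for $0<p<1$ and $m-n\gg\sqrt n$, the defect equals $m-n$ with probability tending to one. We finish with the other side of the window.

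\begin{theorem}\label{thm:sub}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $m/n\to t\in(0,1)$, then $X\Rightarrow(U^-_t,U^+_t)$ for every rule. For a linear rule the limit has probability generating function
\[
(1-t)\,e^{t(1-qx-pz)}\,W_q(t,tx)\,W_p(t,tz).
\]
\item[(b)] If $\sqrt n\ll n-m\ll n$ and the rule has drift $p$, then $(1-m/n)\,X\Rightarrow\xi V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t_n=m/n$ and $\varepsilon=1-t_n$, so that $\varepsilon\sqrt n\to\infty$ in both cases. Use Lemma~\ref{lem:density} at time $t_n$, and evaluate $g$ at the random state of the two chains at that time. By~\eqref{eq:moments}, we have $M/n\to1$ and $(r-1)/(\varepsilon n)\to1$ in probability. For the same reason,
\[
t_nM-h=U^-_{t_n}+U^+_{t_n}-1+\varepsilon\,(1+L^-_{t_n}+L^+_{t_n})
\]
is $o(\sqrt n)$ in probability. The local limit theorem now gives $g\to1$ in probability. By Lemma~\ref{lem:density}, the total variation distance between $X$ and $(U^-_{t_n},U^+_{t_n})$ is at most $1-\E\min(g,1)$, which tends to zero.

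Since~\eqref{eq:chainlaw} is continuous in $t$, this proves the convergence in~(a). By~\eqref{eq:chainlaw} and~\eqref{eq:ZZ}, the generating function of the limit is $(1-t)e^{-t}A(te^{-t},tx)B(te^{-t},tz)$. Apply Lemma~\ref{lem:solution}, with $T(te^{-t})=t$.

In~(b), the total variation estimate and Lemma~\ref{lem:coupling} reduce the claim to linear rules. For $x>0$ we have $\Omega_{\lfloor x/\varepsilon\rfloor}\to e^{-x}$, so the time $\tau$ of Theorem~\ref{thm:urn} satisfies $\varepsilon\tau\Rightarrow\xi$. The claim now follows from Theorem~\ref{thm:urn}, Lemma~\ref{lem:lln} and~\eqref{eq:extra}.
\end{proof}

\section{Conclusion}

The enumeration and the limit law of~\cite{CJPS} form one endpoint of a family indexed by the drift. The rule is invisible in the interior of the street, as~\cite{Nadeau,MV} show. At the ends it is visible, and near saturation it affects the limit laws only through $p$.

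Several questions remain. For $y>0$ we have found the limit of the total defect, but not how it is divided between the two ends when the car park is full. For non-linear rules of drift $0$ or $1$, we have not determined the filling time. Our limit theorems near saturation also do not apply to rules without a drift, such as turning right exactly when the block has even length. Finally, Theorem~\ref{thm:urn} was obtained from a differential equation, and it would be interesting to find the urn and the birthday time in the parking process itself.

\begin{thebibliography}{99}
\small

\bibitem{CJPS} P.~J. Cameron, D.~Johannsen, T.~Prellberg and P.~Schweitzer. Counting defective parking functions. \emph{Electron. J. Combin.} 15 (2008), R92.

\bibitem{Naples} A.~Christensen, P.~E. Harris, Z.~Jones, M.~Loving, A.~Ramos Rodr\'iguez, J.~Rennie and G.~Rojas Kirby. A generalization of parking functions allowing backward movement. \emph{Electron. J. Combin.} 27(1) (2020), P1.33.

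\bibitem{Contat} A.~Contat. Last car decomposition of planar maps. Preprint, 2022.

\bibitem{CC} A.~Contat and N.~Curien. Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi. \emph{Ann. Probab.} 51 (2023).

\bibitem{DHHRY} I.~Durmi\'c, A.~Han, P.~E. Harris, R.~Ribeiro and M.~Yin. Probabilistic parking functions. \emph{Electron. J. Combin.} 30(3) (2023), P3.18.

\bibitem{DKW} A.~Dvoretzky, J.~Kiefer and J.~Wolfowitz. Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{Ann. Math. Statist.} 27 (1956), 642--669.

\bibitem{GS} I.~Gessel and R.~P. Stanley. Stirling polynomials. \emph{J. Combin. Theory Ser. A} 24 (1978), 24--33.

\bibitem{HHMPSW} P.~E. Harris, T.~Holleben, J.~C. Mart\'inez Mori, A.~Priestley, K.~Sullivan and P.~Wagenius. A probabilistic parking process and labeled IDLA. arXiv:2501.11718.

\bibitem{HRY} P.~E. Harris, R.~Ribeiro and M.~Yin. Probabilistic $(m,n)$-parking functions. \emph{Electron. J. Combin.} 32(4) (2025), P4.39.

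\bibitem{JKP} S.~Janson, M.~Kuba and A.~Panholzer. Generalized Stirling permutations, families of increasing trees and urn models. \emph{J. Combin. Theory Ser. A} 118 (2011), 94--114.

\bibitem{KW} A.~G. Konheim and B.~Weiss. An occupancy discipline and applications. \emph{SIAM J. Appl. Math.} 14 (1966), 1266--1274.

\bibitem{LP} M.-L. Lackner and A.~Panholzer. Parking functions for mappings. \emph{J. Combin. Theory Ser. A} 142 (2016), 1--28.

\bibitem{MV} J.-F. Marckert and Z.~Varin. Dispersion models on a circle: universal properties and asymptotic results. arXiv:2507.00737.

\bibitem{Nadeau} P.~Nadeau. Bilateral parking procedures. arXiv:2602.17210.

\bibitem{Panholzer} A.~Panholzer. On a discrete parking problem. 2008. See also the concluding section of~\cite{CJPS}.

\bibitem{PS} J.~Pitman and R.~P. Stanley. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. \emph{Discrete Comput. Geom.} 27 (2002), 603--634.

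\bibitem{Viola} A.~Viola. Distributional analysis of the parking problem and Robin Hood linear probing hashing with buckets. \emph{Discrete Math. Theor. Comput. Sci.} 12(2) (2010), 307--332.

\end{thebibliography}

\end{document}
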